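# Pure infiniteness of Kumjian–Pask and Steinberg algebras without simplicity or aperiodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Aranda Pino characterised the purely infinite simple Leavitt path algebras. We characterise the purely infinite Kumjian–Pask algebras of all row-finite locally convex $k$-graphs by a path-counting inequality, assuming neither simplicity nor aperiodicity. This follows from a theorem on Steinberg algebras. One ingredient is a clopen version of Hall's marriage theorem. It also shows that every second countable amenable ample Hausdorff groupoid, minimal or not, has an almost unperforated type semigroup.

## 1. Introduction

Throughout, $K$ is a field. Abrams and Aranda Pino [AA, Theorem 11] proved that the Leavitt path algebra of a row-finite graph is purely infinite simple if and only if the graph has no nontrivial hereditary saturated set, every cycle has an exit, and every vertex connects to a cycle.

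We use the definitions of [AGPS] for rings that need not be simple. For matrices $a,b$ over a ring $R$ with local units, write $a\precsim b$ if $a=xby$ for some matrices $x,y$. This is a preorder compatible with $\oplus$, and $a+b\precsim a\oplus b$.

- $R$ is *purely infinite* if no quotient of $R$ is a division ring and $b\precsim a$ whenever $b\in RaR$.
- $R$ is *properly purely infinite* if $a\oplus a\precsim a$ for all $a\in R$.

The second property implies the first [AGPS, Lemma 3.4]. For simple rings, pure infiniteness is the notion of [AA], by [AA, Proposition 10].

### Previous results

Purely infinite Leavitt path algebras were characterised in [AGPS]. Their higher-rank analogues are the Kumjian–Pask algebras $\mathrm{KP}_K(\Lambda)$ of $k$-graphs $\Lambda$, which are Steinberg algebras of ample groupoids [CP].

- Larki [La1] gave a sufficient condition for $\mathrm{KP}_K(\Lambda)$ to be purely infinite simple, using generalised cycles. He gave a characterisation when each vertex is reached from only finitely many vertices. See [BCH] for simple Steinberg algebras.
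- For *strongly effective* groupoids, and so for *strongly aperiodic* $k$-graphs, Larki [La2] reduced proper pure infiniteness to proper infiniteness of the diagonal idempotents.
- The $C^*$-algebraic criteria of [PSS, BL, RS] turn absence of traces into pure infiniteness, provided that the type semigroup is *almost unperforated*: $(n+1)x\le ny$ implies $x\le y$.
- Glasner and Liu [GL] proved that $3x\le 2y$ implies $x\le y$ for zero-dimensional actions of amenable groups. Liu, Ma and Wu [LMW] extended this to amenable ample groupoids; see also Elek and Timár [ET]. They deduce almost unperforation in the *minimal* case, and [LMW] also proves it for fibrewise supramenable groupoids. The non-minimal case is left undecided in [GL, §1].

Iterating the rule $3x\le2y\Rightarrow x\le y$ shows that $(n+1)x\le nx$ implies $2x\le x$. With Tarski's theorem and [La2], absence of invariant measures on compact open sets therefore implies proper pure infiniteness for strongly effective amenable groupoids. We regard that implication, which covers simple Kumjian–Pask algebras, as known.

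The reduction to diagonal idempotents relies on ideals being generated by idempotents, and this fails in the presence of periodicity. For example, $L(1,2)\otimes K[t^{\pm1}]$ is the algebra of a 2-graph, and its ideal generated by $1-t$ contains no nonzero idempotent.

### New results

We use standard $k$-graph notation [RSY]. The set $v\Lambda^{\le n}w$ consists of the paths $\lambda$ with range $v$, source $w$ and degree $d(\lambda)\le n$ such that $w$ receives no edge of degree $e_i$ whenever $d(\lambda)_i<n_i$. If $\Lambda$ has no sources, this is $v\Lambda^nw$.

Call a vertex $v$ **expanding** if there are $m\in\mathbb N^k$ and a finite nonempty set $F\subset\mathbb N^k$ such that
$$\frac1{|F|}\sum_{n\in F}|v\Lambda^{\le n}w|\ \ge\ 2\,|v\Lambda^{\le m}w|\qquad\text{for all }w\in\Lambda^0. \tag{1}$$

**Theorem A.** *For a row-finite locally convex $k$-graph $\Lambda$, the following are equivalent:*

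1. *$\mathrm{KP}_K(\Lambda)$ is purely infinite;*
2. *$\mathrm{KP}_K(\Lambda)$ is properly purely infinite;*
3. *every vertex is expanding.*

*Moreover, $\mathrm{KP}_K(\Lambda)$ is purely infinite simple if and only if $\Lambda$ is cofinal and aperiodic and some vertex is expanding.*

Every 1-graph is locally convex, so the setting of [AA] is the simple case with $k=1$. The theorem shows that pure infiniteness depends neither on $K$ nor on the factorisation rules of $\Lambda$.

From now on $G$ is a second countable Hausdorff ample groupoid with unit space $X$. *Bisection* always means compact open bisection. The Steinberg algebra $KG$ consists of the compactly supported locally constant functions $G\to K$. It is spanned by the indicators of bisections, and $1_\Phi1_\Psi=1_{\Phi\Psi}$.

We write $\Phi\colon W\to W'$ if $s(\Phi)=W$ and $r(\Phi)\subseteq W'$, and $\Phi\cdot x$ for the image of $x\in s(\Phi)$. A compact open set $U\subseteq X$ is *paradoxical* if there are two bisections $U\to U$ with disjoint ranges. A measure $\mu$ on $U$ is *invariant* if $\mu(s(\Phi))=\mu(r(\Phi))$ for all bisections with source and range in $U$.

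A countable Borel equivalence relation is *measure-hyperfinite* if, for every Borel probability measure, its restriction to some invariant conull Borel set is an increasing union of Borel equivalence relations with finite classes. If $G$ is amenable, its orbit relation has this property. Indeed, approximately invariant means push forward to the orbits, and every probability measure is absolutely continuous with respect to a quasi-invariant one, so the Connes–Feldman–Weiss theorem [CFW] applies.

**Theorem B.** *Suppose that the orbit relation of $G$ is measure-hyperfinite. Suppose also that there is a continuous homomorphism $c$ from $G$ to a discrete abelian group which is injective on every isotropy group. The following are equivalent:*

- *(a) $KG$ is purely infinite;*
- *(b) $KG$ is properly purely infinite;*
- *(c) no compact open subset of $X$ carries an invariant probability measure;*
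- *(d) every compact open subset of $X$ is paradoxical.*

No effectiveness is assumed, so Theorem B applies to every finitely aligned $k$-graph. The hypothesis on isotropy cannot be dropped (Example 6.2).

**Theorem C.** *If the orbit relation of $G$ is measure-hyperfinite, in particular if $G$ is amenable, then the type semigroup of $G$ is almost unperforated.*

Theorem C removes minimality from the almost unperforation theorems of [GL] and [LMW, Theorem B] in the second countable setting. It also allows arbitrary isotropy groups. We do not address the $C^*$-analogue of Theorem A for periodic $k$-graphs.

## 2. A clopen Hall theorem

A *compact bipartite graph* consists of compact metrisable zero-dimensional spaces $A,B,E$ and local homeomorphisms $\alpha\colon E\to A$ and $\beta\colon E\to B$. The edge $e$ joins $\alpha(e)$ to $\beta(e)$. Parallel edges are allowed, and two of them form a cycle of length 2.

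The maps $\alpha,\beta$ are finite coverings, possibly with empty fibres. Hence degrees are bounded, and
$$\alpha_*f(a)=\sum_{\alpha(e)=a}f(e),\qquad \beta_*f(b)=\sum_{\beta(e)=b}f(e)$$
are locally constant when $f$ is. Put $N(T)=\beta(\alpha^{-1}(T))$. Call the graph measure-hyperfinite if its connectedness relation on $A\sqcup B$ is.

We will use the following observation.

**(P)** A graph is measure-hyperfinite if some finite-to-one Borel map sends its components into classes of a measure-hyperfinite relation.

To see this, push the measure forward, pull the finite relations back, and intersect them with the connectedness relation.

**Theorem 2.1.** *Let $(A,B,E)$ be a measure-hyperfinite compact bipartite graph. Suppose there is $\varepsilon>0$ with $|N(T)|\ge(1+\varepsilon)|T|$ for all finite $T\subseteq A$. Then there is a clopen set $M\subseteq E$ such that $\alpha|_M$ is a bijection onto $A$ and $\beta|_M$ is injective.*

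We push a fractional matching onto a forest and then round it. This strategy is classical for finite graphs [LST] and is used measurably in [BKS]. Clopen matchings are also the main tool of [GL, LMW]. A difficulty here is that a cycle can be a limit of walks that do not close up. Lemma 2.3 deals with this.

**Lemma 2.2.** *Let $(A,B,E)$ be measure-hyperfinite, let $A_0\subseteq A$ be closed, and let $0<\lambda<\lambda'$. Suppose that for each finite $T\subseteq A_0$ there is $h\colon E\to[0,1]$ with $\alpha_*h=1_T$ and $\beta_*h\le\lambda$. Then there is a locally constant $f\colon E\to[0,1]$ with $\alpha_*f=1$ on $A_0$ and $\beta_*f<\lambda'$ on $B$.*

*Proof.* Let $\mathcal C$ be the convex set of locally constant $f\colon E\to[0,1]$ with $\alpha_*f=1$ on $A_0$. Since $A_0\subseteq\alpha(E)$, it contains $f_0(e)=1/\deg\alpha(e)$.

If the conclusion fails, $\beta_*\mathcal C$ misses the open convex set $\{g\in C(B,\mathbb R):g<\lambda'\}$. A functional bounded above on this open set is positive. So Hahn–Banach separation gives a probability measure $\nu$ on $B$ with
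$$\int\beta_*f\,d\nu\ge\lambda'\qquad(f\in\mathcal C). \tag{2}$$

Choose increasing finite Borel equivalence relations $R_n$ that exhaust the connectedness relation on an invariant $\nu$-conull Borel set $Y\subseteq A\sqcup B$. For each $R_n$-class $D$, choose $h$ as in the hypothesis for $T=D\cap A_0$. These choices can be made in a Borel way: fix Borel linear orders on vertices and edges, and choose one solution for each isomorphism type of finite ordered graph.

Let $h_n$ be the sum of the chosen functions, extended by $f_0$ on $\alpha^{-1}(A_0\setminus Y)$. Then $\alpha_*h_n=1_{A_0}$. For $b\in B\cap Y$, all neighbours of $b$ eventually lie in one $R_n$-class, and then $\beta_*h_n(b)\le\lambda$. As degrees are bounded, $\int\beta_*h_n\,d\nu<\lambda'$ for some $n$.

Define a finite measure $\omega$ on $E$ by $\int f\,d\omega=\int\beta_*f\,d\nu$. Partition $\alpha(E)$ into clopen sets over which $\alpha$ is a trivial covering. Over each of them, $h_n$ is $1_{A_0}$ times a Borel map into a simplex of probability vectors. With respect to the image of $\omega$ under $\alpha$, approximate that map in $L^1$ by locally constant maps into the simplex. Likewise approximate $1_{A_0}$ by indicators of clopen neighbourhoods of $A_0$. Thus $h_n$ lies in the $L^1(\omega)$-closure of $\mathcal C$, contradicting (2). ∎

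For locally constant $f\ge0$, the set $\operatorname{supp}f=\{f>0\}$ is clopen.

**Lemma 2.3.** *Let $\ell\ge1$ and $\eta>0$. Let $f\colon E\to[0,\infty)$ be locally constant, with no cycle of length less than $2\ell$ in its support. Then there is a locally constant $g\ge0$ such that*
$$\operatorname{supp}g\subseteq\operatorname{supp}f,\qquad \alpha_*g=\alpha_*f,\qquad \beta_*g\le\beta_*f+\eta,$$
*and $\operatorname{supp}g$ contains no cycle of length at most $2\ell$.*

*Proof.* Let $\mathcal W$ be the space of walks $w=(e_1,\dots,e_{2\ell})$ in $\operatorname{supp}f$ that start in $B$ and satisfy $e_j\ne e_{j+1}$ for $j<2\ell$. Since $\alpha,\beta$ are finite coverings, $\mathcal W$ is compact and zero-dimensional, and each coordinate $e_j\colon\mathcal W\to E$ is a local homeomorphism. So are the endpoint maps $\iota=\beta\circ e_1$ and $\tau=\beta\circ e_{2\ell}$.

The set $\{\iota=\tau\}$ is compact. As there are no shorter cycles, its elements are exactly the parametrised cycles of length $2\ell$, and in particular they have distinct edges. We may assume this set is nonempty. Cover it by clopen sets $Q_1,\dots,Q_q$ such that, on each $Q_i$, the maps $\iota,\tau,e_1,\dots,e_{2\ell}$ are injective and the $e_j$ have pairwise disjoint images. Put $\delta=\eta/q$.

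Start with $g=f$ and treat the $Q_i$ in turn. At step $i$, let $Q$ be the clopen set of walks in $Q_i$ that lie in the current $\operatorname{supp}g$. Let $\theta\colon\iota(Q)\to\tau(Q)$ be the homeomorphism $\iota(w)\mapsto\tau(w)$. Define $m\colon B\to[0,\infty)$ by $m(\iota(w))=\min_{j\text{ odd}}g(e_j(w))$ for $w\in Q$, and $m=0$ off $\iota(Q)$. Put
$$u(b)=\min\{m(\theta^jb)+j\delta:\ j\ge0,\ \theta^jb\text{ is defined}\}.$$
Only $j\le(\max m)/\delta$ matter, so $u$ is locally constant. Also:

- $0\le u\le m$;
- $u=m$ at fixed points of $\theta$;
- $u(b)\le u(\theta b)+\delta$ for $b\in\iota(Q)$.

For each $w\in Q$, subtract $u(\iota(w))$ from $g$ on the odd edges of $w$ and add it on the even edges. The new function is nonnegative and locally constant, its support has not grown, and $\alpha_*g$ is unchanged. The change in $\beta_*g(b)$ is
$$u(\theta^{-1}b)-u(b)\le\delta,$$
where the first term is read as $0$ off $\tau(Q)$. Every cycle in $Q_i$ now has an edge of weight $0$. After $q$ steps, $g$ is as required. ∎

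*Proof of Theorem 2.1.* Choose $n\ge1/\varepsilon$. For finite $T\subseteq A$, the finite Hall theorem matches $n+1$ copies of $T$ into $n$ copies of $N(T)$. This gives $h$ with $\alpha_*h=1_T$ and $\beta_*h\le n/(n+1)$. By Lemma 2.2 there is a locally constant $f_0\ge0$ with $\alpha_*f_0=1$ and $\max\beta_*f_0<\lambda$ for some $\lambda<1$.

Apply Lemma 2.3 for $\ell=1,2,\dots$, with errors of sufficiently small sum. We obtain locally constant $f_\ell\ge0$ with $\alpha_*f_\ell=1$ and $\beta_*f_\ell\le\lambda$. Their supports $E_\ell$ decrease, and the closed set $E_\infty=\bigcap E_\ell$ contains no cycle.

Consider the incidence graph, with left side $E$ and right side $A\sqcup B$, in which each $e$ is joined to its two endpoints. It is measure-hyperfinite by (P). A finite subset of $E_\infty$ is a forest. Root its components and send each edge to its endpoint farther from the root. This assignment is injective.

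Put $\kappa=2/(1+\lambda)>1$. Apply Lemma 2.2 to the incidence graph, with the closed set $E_\infty$ and the constants $1<\kappa$. We get locally constant $p,q\colon E\to[0,1]$ with
$$p+q=1\text{ on }E_\infty,\qquad \alpha_*p<\kappa,\qquad\beta_*q<\kappa.$$
By compactness, $p+q=1$ on some $E_\ell$. Put
$$M_0=\{e:p(e)<\kappa f_\ell(e)\}.$$
This is a clopen subset of $E_\ell$.

Every $a\in A$ meets $M_0$, since otherwise $\alpha_*p(a)\ge\kappa$. If distinct edges $e,e'\in M_0$ had the same endpoint $b\in B$, then
$$\beta_*q(b)\ge q(e)+q(e')>2-\kappa\big(f_\ell(e)+f_\ell(e')\big)\ge2-\kappa\lambda=\kappa,$$
which is impossible. So $\beta$ is injective on $M_0$. Take $M$ to be the image of a continuous section of $\alpha\colon M_0\to A$. ∎

## 3. Almost unperforation and paradoxical sets

In this section the orbit relation of $G$ is measure-hyperfinite. The graphs constructed from now on map finite-to-one to $X$, with components going into orbits. They are therefore measure-hyperfinite by (P).

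The type semigroup of $G$ consists of the classes $[A]$ of compact open sets $A\subseteq X\times\mathbb N$. Two sets are identified if they are the source and range of a bisection of $G\times(\mathbb N\times\mathbb N)$, and addition is disjoint union. Thus $[A]\le[B]$ means that there is a bisection $A\to B$.

*Proof of Theorem C.* Suppose $(n+1)[A]\le n[B]$. Let $E$ be a bisection from $n+1$ copies of $A$ into $n$ copies of $B$. Let $\alpha$ and $\beta$ be its source and range maps, followed by the projections to $A$ and $B$.

Vertices in $A$ have degree $n+1$, and vertices in $B$ have degree at most $n$. Hence $|N(T)|\ge(1+1/n)|T|$. The matching from Theorem 2.1 defines a bisection $A\to B$. ∎

The algebra $KG$ acts on the vector space with basis $(\delta_x)_{x\in X}$ by
$$f\delta_x=\sum_{s(\gamma)=x}f(\gamma)\delta_{r(\gamma)}.$$
Write $K^{(T)}$ for the span of the $\delta_x$ with $x\in T$.

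**Proposition 3.1.** *For a nonempty compact open $U\subseteq X$, the following are equivalent:*

1. *$U$ carries no invariant probability measure;*
2. *$U$ is paradoxical;*
3. *$1_U\oplus1_U\precsim1_U$ in $KG$;*
4. *there are $\varepsilon>0$ and a finite family $\mathcal F$ of bisections of $G|_U$ with $|\mathcal F\cdot T|\ge(1+\varepsilon)|T|$ for all finite $T\subseteq U$.*

*Proof.* Clearly 2 implies 1 and 3.

1⇒4. There are countably many bisections of $G|_U$. Exhaust them by increasing finite families $\mathcal F_n$ containing $U$. If 4 fails, there are nonempty finite sets $T_n$ with $|\mathcal F_n\cdot T_n\setminus T_n|<|T_n|/n$. If $\Phi,\Phi^{-1}\in\mathcal F_n$, then $|T_n\cap s(\Phi)|$ and $|T_n\cap r(\Phi)|$ differ by less than $|T_n|/n$. So a weak\* limit point of the uniform measures on the $T_n$ is invariant.

3⇒4. Write $1_U\oplus1_U=yz$, with a column $y$ and a row $z=(z_1,z_2)$ over $1_U(KG)1_U$. Then $z$ is injective on $K^{(U)}\oplus K^{(U)}$. Let $\mathcal F$ cover the supports of $z_1$ and $z_2$. Then $z$ maps $K^{(T)}\oplus K^{(T)}$ into $K^{(\mathcal F\cdot T)}$, so $|\mathcal F\cdot T|\ge2|T|$.

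4⇒2. Replacing $\mathcal F$ by a power, assume $|\mathcal F\cdot T|\ge3|T|$. Take $A=U\times\{1,2\}$, $B=U$ and $E=\bigsqcup_{\Phi\in\mathcal F}\Phi\times\{1,2\}$, with the maps induced by $s$ and $r$. Then $|N(T)|\ge\frac32|T|$. Theorem 2.1 gives two bisections $U\to U$ with disjoint ranges. ∎

## 4. Proof of Theorem B

We already know (b)⇒(a), and Proposition 3.1 gives (c)⇔(d).

**(a)⇒(d).** Let $x\in X$. If the orbit of $x$ were $\{x\}$, the action on $K\delta_x$ would make $K$ a quotient of $KG$. So $x\in s(\Phi)$ for some bisection $\Phi$ with $s(\Phi)\cap r(\Phi)=\emptyset$.

Let $V\subseteq s(\Phi)$ be compact open. The idempotent $1_{V\cup\Phi\cdot V}$ lies in the ideal generated by $1_V$. Hence
$$1_V\oplus1_V\precsim1_{V\cup\Phi\cdot V}\precsim1_V,$$
and $V$ is paradoxical by Proposition 3.1. Every compact open set is a finite disjoint union of such sets $V$, so it is paradoxical.

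**(d)⇒(b).** Assume (d) for the rest of this section. Fix
$$a=\sum_{i=1}^nk_i1_{S_i},$$
where $k_i\in K$ and the $S_i$ are bisections on each of which $c$ is constant. Put $U=\bigcup s(S_i)$ and $\Theta_{ij}=S_j^{-1}S_i$. For compact open $W\subseteq U$, put $a_W=a1_W$, so that $a_U=a$. The auxiliary bisections $\Phi,\Psi$ below have source and range in $U$.

Call $x,y\in U$ *adjacent* if $\Theta_{ij}\cdot x=y$ for some $i,j$. This relation is symmetric and reflexive. Suppose $W_1,\dots,W_m\subseteq W$ are compact open and no two of them contain adjacent points. Then the sets $V_t=\bigcup_ir(S_iW_t)$ are disjoint, so $1_{V_t}a_W1_{W_u}=\delta_{tu}a_{W_t}$. Therefore
$$a_{W_1}\oplus\dots\oplus a_{W_m}\precsim a_W. \tag{3}$$

Define the *pattern* of $x\in U$ by
$$P(x)=\{(i,j):x\in s(\Theta_{ij}),\ \Theta_{ij}\cdot x=x\}.$$
The condition $(i,j)\in P(x)$ is closed in $x$. For $i=j$ it says that $x\in s(S_i)$, which is a clopen condition. So for all $y$ near $x$, we have $P(y)\subseteq P(x)$, with the same diagonal pairs.

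Call an arrow from $x$ to $y$ **admissible** if $P(y)\subseteq P(x)$, with the same diagonal pairs. Units are admissible, as are products of admissible arrows. A bisection is admissible if all its arrows are.

Call a bisection $\Phi$ **tight** if, for all $i,j$:

- (T1) for $x\in s(\Phi)$, we have $x\in s(S_i)$ if and only if $\Phi\cdot x\in s(S_i)$;
- (T2) $\Phi^{-1}\Theta_{ij}\Phi\subseteq\Theta_{ij}$.

Tight bisections are admissible, and their restrictions are tight.

**Lemma 4.1.** *If $\Phi\colon W\to W'$ is tight, then $a_W\precsim a_{W'}$.*

*Proof.* Put $L_i=S_i\Phi^{-1}S_i^{-1}$ and $L=\bigcup L_i$. We claim that $s$ is injective on $L$.

Let $\sigma\varphi^{-1}\rho^{-1}$ and $\sigma'\varphi'^{-1}\rho'^{-1}$ have the same source, where $\sigma,\rho\in S_i$, $\sigma',\rho'\in S_j$ and $\varphi,\varphi'\in\Phi$. The arrow $\varphi'^{-1}\rho'^{-1}\rho\varphi$ goes from $s(\sigma)$ to $s(\sigma')$, and it lies in $\Theta_{ij}$ by (T2). It therefore equals $\sigma'^{-1}\sigma$. Rearranging shows that the two given arrows coincide, which proves the claim.

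By (T1), $s(L_i)=r(S_i\Phi)$ and $L_iS_i\Phi=S_iW$. With the claim, this gives $1_L1_{S_i}1_\Phi=1_{S_iW}$ for every $i$. Hence $1_L\,a_{W'}\,1_\Phi=a_W$. ∎

The next lemma is the only place where $c$ is used.

**Lemma 4.2.** *Let $\Phi$ be a bisection and let $Y\subseteq s(\Phi)$ be compact. Suppose that the arrows of $\Phi$ with source in $Y$ are admissible, and that no two distinct points of $\Phi\cdot Y$ are adjacent. Then $\Phi V$ is tight for some compact open $V$ with $Y\subseteq V\subseteq s(\Phi)$.*

*Proof.* Condition (T1) holds on a clopen set containing $Y$. The set
$$C=\bigcup_{i,j}\big(\Phi^{-1}\Theta_{ij}\Phi\setminus\Theta_{ij}\big)$$
is compact. It suffices to show that no arrow of $C$ has both endpoints in $Y$, since by compactness the same then holds for a neighbourhood of $Y$.

Let $\gamma=\varphi'^{-1}\theta\varphi$ have endpoints $x,x'\in Y$, where $\theta\in\Theta_{ij}$ and $\varphi,\varphi'\in\Phi$. Then $\Phi\cdot x$ and $\Phi\cdot x'$ are adjacent. So $x=x'$, $\varphi=\varphi'$ and $(i,j)\in P(\Phi\cdot x)\subseteq P(x)$.

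Thus $\Theta_{ij}$ contains an arrow $\theta'$ from $x$ to $x$. The map $c$ has abelian target and is constant on $\Theta_{ij}$, so $c(\gamma)=c(\theta)=c(\theta')$. Injectivity on the isotropy group at $x$ gives $\gamma=\theta'\in\Theta_{ij}$. ∎

Taking $Y$ to be a point shows that every admissible arrow lies in a tight bisection. So admissibility is an open condition, and every admissible bisection is a finite disjoint union of tight ones. By Lemma 4.1,
$$\Phi\colon W\to W'\text{ admissible}\quad\Longrightarrow\quad a_W\precsim a_{W'}\oplus\dots\oplus a_{W'} \tag{4}$$
for some finite number of summands.

**Lemma 4.3.** *For every compact open $W\subseteq U$ and every $m\ge1$, there are $m$ admissible bisections $W\to W$ with pairwise disjoint ranges.*

*Proof.* We induct on an upper bound $p$ for $|P(x)|$ on $W$. If $p=0$, then $W$ is empty.

Let $p>0$. We may treat the pieces of a finite compact open partition of $W$ separately. So we may assume there is a set $P_0$ with $|P_0|\le p$ such that $P(x)\subseteq P_0$ for all $x\in W$, with the same diagonal pairs. The set $Z=\{x\in W:P(x)=P_0\}$ is compact, and every arrow from $Z$ into $W$ is admissible.

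By (d), there are bisections $\Phi_1,\dots,\Phi_m\colon W\to W$ with disjoint ranges. By openness, they are admissible on some compact open $W_0$ with $Z\subseteq W_0\subseteq W$.

On $W'=W\setminus W_0$ we have $|P|<p$. By induction there are admissible $\Psi_0,\dots,\Psi_m\colon W'\to W'$ with disjoint ranges. The bisections
$$\big((W_0\cup\Psi_0)\,\Phi_tW_0\big)\cup\Psi_t,\qquad1\le t\le m,$$
are as required. ∎

**Lemma 4.4.** *Let $W\subseteq U$ be compact open, with a finite compact open partition. Let $C\subseteq G$ be compact, with $s(\gamma)\ne r(\gamma)$ for all $\gamma\in C$. Then there is an admissible $\Psi\colon W\to W$, mapping each piece of the partition into itself, such that no arrow of $C$ has both endpoints in $r(\Psi)$.*

*Proof.* Cover $WCW$ by finitely many bisections $\Theta$ whose source and range are disjoint and each lie in a single piece. It suffices to treat one such $\Theta$. We can then repeat the argument inside the range obtained, with the next $\Theta$ restricted to that range, and compose.

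Put $V_1=s(\Theta)$ and $V_2=r(\Theta)$. By Lemma 4.3, choose three admissible bisections $V_t\to V_t$ with disjoint ranges, for $t=1,2$. Let $E$ be the union of these six bisections. Put $A=V_1\cup V_2$, $B=V_1$ and $\alpha=s$. Let $\beta(\gamma)=r(\gamma)$ if $r(\gamma)\in V_1$, and $\beta(\gamma)=\Theta^{-1}\cdot r(\gamma)$ otherwise.

Vertices in $A$ have degree 3, and vertices in $B$ have degree at most 2. So Theorem 2.1 gives a matching $M\subseteq E$. It is an admissible bisection mapping each $V_t$ into itself. Its range contains at most one endpoint of each arrow of $\Theta$. Take $\Psi=M\cup(W\setminus A)$. ∎

We now prove that $a_W\oplus a_W\precsim a_W$ for every compact open $W\subseteq U$. The case $W=U$ gives (b). Again we induct on an upper bound $p$ for $|P(x)|$ on $W$, the case $p=0$ being trivial.

The set $Z=\{x\in W:|P(x)|=p\}$ is compact, and $P$ is locally constant on $Z$. Let $C_0$ be the set of arrows in $\bigcup\Theta_{ij}$ that join distinct points of $Z$. It is compact, because
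$$C_0=\bigcup_{i,j}\{\theta\in Z\Theta_{ij}Z:\ (i,j)\notin P(s(\theta))\}.$$

By Lemma 4.3, choose admissible $\Phi_1,\Phi_2,\Phi_3\colon W\to W$ with disjoint ranges. Apply Lemma 4.4 to the union of these ranges, partitioned into the three ranges. For $C$, take $C_0$ together with all arrows of $\bigcup\Theta_{ij}$ that join two different ranges. After composing each $\Phi_t$ with the resulting $\Psi$, the sets $I_t=r(\Phi_t)$ satisfy:

- no point of $I_t$ is adjacent to a point of $I_u$ when $t\ne u$;
- no two distinct points of $I_t\cap Z$ are adjacent.

For $t=1,2$, apply Lemma 4.2 to $\Phi_t$ and $Y_t=\Phi_t^{-1}\cdot(I_t\cap Z)$. We obtain a compact open set $W_t$ with $Y_t\subseteq W_t\subseteq W$ such that $\Phi_tW_t$ is tight. By Lemma 4.1,
$$a_{W_t}\precsim a_{I_t}.$$

The bisection $\Phi_t$ maps $W\setminus W_t$ into $W\setminus Z$. Admissible arrows do not increase $|P|$, so $\Phi_3\Phi_t$ maps $W\setminus W_t$ into $I_3\setminus Z$. Let $J$ be the union of these two images in $I_3\setminus Z$. It is compact open, and $|P|<p$ on $J$.

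By induction, every finite direct sum of copies of $a_J$ is $\precsim a_J$. So (4) gives
$$a_{W\setminus W_1}\oplus a_{W\setminus W_2}\precsim a_J.$$
Using (3) in the last step, we conclude that
$$a_W\oplus a_W\ \precsim\ a_{W_1}\oplus a_{W_2}\oplus a_{W\setminus W_1}\oplus a_{W\setminus W_2}\ \precsim\ a_{I_1}\oplus a_{I_2}\oplus a_J\ \precsim\ a_W.$$
This proves Theorem B. ∎

## 5. Proof of Theorem A

We recall standard facts about the boundary-path groupoid
$$G_\Lambda=\{(\lambda x,\ d(\lambda)-d(\nu),\ \nu x)\}$$
of a finitely aligned $k$-graph $\Lambda$.

- $G_\Lambda$ is second countable, Hausdorff and ample, and $\mathrm{KP}_K(\Lambda)\cong KG_\Lambda$ [CP, §5]. It is amenable [RW].
- $G_\Lambda$ is minimal if and only if $\Lambda$ is cofinal. The algebra $\mathrm{KP}_K(\Lambda)$ is simple if and only if $\Lambda$ is cofinal and aperiodic [CP].
- Suppose $\Lambda$ is row-finite and locally convex, and let $Z(\lambda)$ be the set of boundary paths beginning with $\lambda$. These sets are nonempty, and $Z(v)=\bigsqcup_{\lambda\in v\Lambda^{\le n}}Z(\lambda)$ for every $n$. The bisections $Z(\lambda,\nu)\colon\nu x\mapsto\lambda x$, where $s(\lambda)=s(\nu)$, form a basis [RSY, CP].

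The homomorphism $c(x,n,y)=n\in\mathbb Z^k$ is injective on isotropy groups. So Theorem B applies to $G_\Lambda$. Now let $\Lambda$ be row-finite and locally convex.

**Lemma 5.1.** *A vertex $v$ is expanding if and only if $Z(v)$ is paradoxical.*

*Proof.* Suppose $Z(v)$ is not paradoxical. By Proposition 3.1 it carries an invariant probability measure $\mu$. For $\lambda\in v\Lambda w$, invariance shows that $g(w)=\mu(Z(\lambda))$ depends only on $w$. Put $g(w)=0$ if $v\Lambda w=\emptyset$. Then
$$\sum_w|v\Lambda^{\le n}w|\,g(w)=1\qquad\text{for all }n.$$
Multiplying (1) by $g(w)$ and summing over $w$ would give $1\ge2$. So $v$ is not expanding.

Conversely, let $\Phi_1,\Phi_2\colon Z(v)\to Z(v)$ have disjoint ranges. Choose an integer $R$ such that $c(\Phi_1\cup\Phi_2)\subseteq[-R,R]^k$. Then choose $t$ with $2^t\ge2(2Rt+1)^k$.

The $2^t$ products $\Phi$ of length $t$ in $\Phi_1,\Phi_2$ are bisections $Z(v)\to Z(v)$ with disjoint ranges. Write each as a finite union of sets $Z(\rho,\nu)$, and choose $m$ dominating all the degrees $d(\nu)$ that occur. Put $F=(m+[-Rt,Rt]^k)\cap\mathbb N^k$.

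Fix such a product $\Phi$ and a path $\lambda\in v\Lambda^{\le m}w$. Then $\lambda=\nu\lambda'$ for one of the sets $Z(\rho,\nu)$ making up $\Phi$. So $\Phi$ maps $Z(\lambda)$ onto $Z(\rho\lambda')$. Moreover $\rho\lambda'\in v\Lambda^{\le n}w$, where $n=m+d(\rho)-d(\nu)\in F$.

Different pairs $(\Phi,\lambda)$ give disjoint nonempty cylinders, and hence different paths. Therefore
$$\sum_{n\in F}|v\Lambda^{\le n}w|\ge2^t|v\Lambda^{\le m}w|\ge2|F|\,|v\Lambda^{\le m}w|,$$
which is (1). ∎

Every compact open set of boundary paths is a finite disjoint union of cylinders. Each cylinder $Z(\lambda)$ is the image of $Z(s(\lambda))$ under a bisection. So, by Lemma 5.1, condition (d) of Theorem B holds exactly when every vertex is expanding. This proves the equivalence of 1–3 in Theorem A.

For the last assertion, it remains to show that if $\Lambda$ is cofinal and $v$ is expanding, then every vertex $w$ is expanding. Put $x=[Z(v)]$ and $y=[Z(w)]$. By minimality, $y\le mx$ and $x\le ny$ for some $m,n\ge1$. Since $2x\le x$,
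$$(n+1)\,2y\le2(n+1)m\,x\le x\le ny.$$
Theorem C gives $2y\le y$, so $w$ is expanding. ∎

## 6. Two examples

**Example 6.1 (cycles are not the right criterion in higher rank).** Fix positive integers $N_1,\dots,N_k$. Let $\Lambda$ have vertex set $\mathbb Z$. A path with range $v$ and source $w$ is a $k$-tuple of words of total length $w-v$, where the $i$-th word is over an alphabet of $N_i$ letters. Composition is coordinatewise concatenation, and the degree is the vector of lengths. This $k$-graph is row-finite and has no sources and no cycles.

If $N_i<N_j$, then (1) holds with $m=te_i$ and $F=\{te_j\}$ for large $t$. If all $N_i$ equal $N$, multiplying (1) by $N^{v-w}$ and summing over $w$ gives $1\ge2$. So $\mathrm{KP}_K(\Lambda)$ is purely infinite exactly when the $N_i$ are not all equal.

- For $(N_1,N_2)=(2,3)$, the graph is cofinal and aperiodic, so the algebra is purely infinite simple. Here $Z(\lambda)\subseteq Z(\nu)$ forces each word of $\nu$ to be a prefix of the corresponding word of $\lambda$. If also $s(\lambda)=s(\nu)$, then $\lambda=\nu$. So there are no generalised cycles, and the sufficient condition of [La1] is not necessary.
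- For $(N_1,N_2,N_3)=(1,1,2)$, the shifts by $e_1$ and $e_2$ agree on every infinite path. The algebra is properly purely infinite although $\Lambda$ is not aperiodic.

**Example 6.2 (Theorem B needs a hypothesis on isotropy).** Assume $\operatorname{char}K\ne2$. Let $G_2$ be the groupoid of the graph with one vertex and two loops, with unit space $X=\{0,1\}^{\mathbb N}$ and degree map $c$. Let $\tau$ be the shift on $D=\bigoplus_{\mathbb Z}\mathbb Z/2$. Form the groupoid $G=D\times G_2$ with product
$$(u,\gamma)(u',\gamma')=(u+\tau^{c(\gamma)}u',\gamma\gamma').$$
It has the same orbit relation as $G_2$, and every compact open subset of $X$ is paradoxical.

The Fourier transform identifies the group algebra $KD$ with the locally constant functions on $\Omega=\{\pm1\}^{\mathbb Z}$. Hence $KG\cong KH$, where $H$ is the amenable groupoid of the action of $G_2$ on $X\times\Omega$ in which $\gamma$ shifts $\Omega$ by $c(\gamma)$.

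Let $\Omega_1\subseteq\Omega$ be the closed invariant set of sequences with at most one entry $-1$. Let $H_1$ be the restriction of $H$ to $X\times\Omega_1$. If $\omega$ has exactly one entry $-1$, then $X\times\{\omega\}$ is compact open in $X\times\Omega_1$. Arrows from this set to itself have degree $0$, so the uniform Bernoulli measure on it is invariant.

By Theorem B applied to $H_1$, the quotient $KH_1$ of $KG$ is not purely infinite. Pure infiniteness passes to quotients, so $KG$ is not purely infinite either.

## References

- [AA] G. Abrams, G. Aranda Pino, *Purely infinite simple Leavitt path algebras*, J. Pure Appl. Algebra 207 (2006).
- [AGPS] G. Aranda Pino, K. R. Goodearl, F. Perera, M. Siles Molina, *Non-simple purely infinite rings*, Amer. J. Math. 132 (2010).
- [BCH] J. H. Brown, L. O. Clark, A. an Huef, *Dense subalgebras of purely infinite simple groupoid C\*-algebras*, arXiv:1708.05130.
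- [BKS] M. Bowen, G. Kun, M. Sabok, *Perfect matchings in hyperfinite graphings*, arXiv:2106.01988.
- [BL] C. Bönicke, K. Li, *Ideal structure and pure infiniteness of ample groupoid C\*-algebras*, arXiv:1707.03740.
- [CFW] A. Connes, J. Feldman, B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981).
- [CP] L. O. Clark, Y. E. P. Pangalela, *Kumjian–Pask algebras of finitely-aligned higher-rank graphs*, arXiv:1512.06547.
- [ET] G. Elek, Á. Timár, *The almost finite–purely infinite dichotomy for minimal amenable ample groupoids*, arXiv:2610.06713.
- [GL] E. Glasner, C. Liu, *Comparison and almost finiteness for actions of amenable groups*, arXiv:2609.23702.
- [La1] H. Larki, *Purely infinite simple Kumjian–Pask algebras*, arXiv:1608.07744.
- [La2] H. Larki, *Non-simple purely infinite Steinberg algebras with applications to Kumjian–Pask algebras*, arXiv:1901.07094.
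- [LMW] C. Liu, X. Ma, J. Wu, *Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability*, arXiv:2610.08511.
- [LST] J. K. Lenstra, D. B. Shmoys, É. Tardos, *Approximation algorithms for scheduling unrelated parallel machines*, Math. Programming 46 (1990).
- [PSS] D. Pask, A. Sierakowski, A. Sims, *Unbounded quasitraces, stable finiteness and pure infiniteness*, arXiv:1705.01268.
- [RS] T. Rainone, A. Sims, *A dichotomy for groupoid C\*-algebras*, arXiv:1707.04516.
- [RSY] I. Raeburn, A. Sims, T. Yeend, *Higher-rank graphs and their C\*-algebras*, Proc. Edinb. Math. Soc. 46 (2003).
- [RW] J. Renault, D. P. Williams, *Amenability of groupoids arising from partial semigroup actions and topological higher rank graphs*, Trans. Amer. Math. Soc. 369 (2017).
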